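\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand\Z{{\mathbb{Z}}}
\newcommand\LL{{\mathcal L}}
\newcommand\Des{{\rm Des}}
\newcommand\hz{\hat 0}
\newcommand\ho{\hat 1}

\begin{document}

\title{Rank selection and EL-shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shellability and CL-shellability pass from a graded poset to its
rank-selected subposets. We settle the corresponding question for
EL-shellability. If the labels may be taken from any poset, then
EL-shellability is preserved by every rank selection, and more
generally by weighted Segre products. If the labels must be integers,
then selecting ranks $s_1<\dots<s_k$ preserves it for all graded posets
of a given length if and only if $k\le 2$ or $s_{k-1}=k-1$. In
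particular, deleting one rank from a poset of length five can destroy it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{secintro}

EL-shellability was introduced by Bj\"orner in \cite{bj}, and the more
general notion of CL-shellability by Bj\"orner and Wachs (see
\cite{bw83}). Much of the use of these notions comes from what they say
about rank-selected subposets. Bj\"orner \cite[Theorem 4.1]{bj} showed
that rank selection preserves shellability, and Bj\"orner and Wachs
\cite[Theorem 8.1]{bw83} showed that it preserves CL-shellability.
These theorems leave open whether rank selection preserves
EL-shellability itself. The question cannot be reduced to the theorem
of Bj\"orner and Wachs, since Li \cite{li1} has constructed a graded
CL-shellable poset that is not EL-shellable. We know of no answer to it
in the literature.

There are two versions of the question. The general definition of an
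EL-labeling allows the labels to lie in any poset, but a common
convention is to use integers. In this paper we
\begin{enumerate}
\item show that the answer is yes when the labels may lie in any poset,
and
\item show that the answer is no for integer labels, and find all sets
of ranks for which it fails.
\end{enumerate}

All posets are finite. A poset is {\it bounded} if it has a minimum
$\hz$ and a maximum $\ho$. A bounded poset is {\it graded} of length $n$
if all of its maximal chains have length $n$. We then write $r$ for its
rank function. For $S\subseteq[n-1]:=\{1,\dots,n-1\}$, the
{\it rank-selected subposet} of a graded poset $P$ of length $n$ is
\[
P_S:=\{x\in P: r(x)\in S\cup\{0,n\}\}.
\]
Note that we keep $\hz$ and $\ho$. The definition of an EL-labeling is
recalled in Section~\ref{secsegre}.

\begin{thm}\label{main1}
If a graded poset has an EL-labeling with labels in some poset, then so
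does each of its rank-selected subposets.
\end{thm}

Theorem~\ref{main1} is a special case of a result on the weighted Segre
products of Bj\"orner and Welker \cite{bwe}, who proved that these
products preserve Cohen--Macaulayness. We show in Section~\ref{secsegre}
that they preserve EL-shellability. Segre powers of a single
EL-shellable poset were treated by Li and Sundaram \cite{ls}.

We call an EL-labeling {\it integral} if its labels are integers. Since
our posets are finite, any totally ordered set of labels would serve
equally well.

\begin{thm}\label{main2}
Let $S=\{s_1<\dots<s_k\}\subseteq[n-1]$. The following are equivalent.
\begin{enumerate}
\item[(a)] For every graded poset $P$ of length $n$ with an integral
EL-labeling, $P_S$ has an integral EL-labeling.
\item[(b)] Either $k\le 2$ or $s_{k-1}=k-1$.
\end{enumerate}
\end{thm}

Thus failure first occurs when $n=5$, where it occurs exactly for
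$S=\{1,3,4\}$ and $S=\{2,3,4\}$. Our example for $S=\{1,3,4\}$ has $69$
elements.

The reason for the difference between the two theorems is as follows. An
edge of $P_S$ stands for an increasing chain of $P$. This chain is
compared with the edges below it by its first label, and with the edges
above it by its last label. An integral labeling of $P_S$ must replace
these two numbers by one, and the resulting inequalities can form a
cycle. In a poset of labels, the two edges of a descent may be left
incomparable, and this removes every such cycle.

In Section~\ref{secpos} we prove that (b) implies (a). The converse
requires posets in which a cycle of inequalities is forced for
{\it every} integral labeling. We develop tools for forcing inequalities
in Section~\ref{seclists}, and use them in Sections~\ref{secinner}
and~\ref{secbottom} to build two families of examples. In
Section~\ref{secclass} we show that these families account for all sets
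$S$ that violate (b).

\part{Labelings of rank-selected subposets}

\section{Edge labelings of weighted Segre products}\label{secsegre}

An {\it edge} of a bounded poset $P$ is a pair $(x,y)$ such that $y$
covers $x$. We say that it {\it leaves} $x$. Let $\lambda$ be a function
from the edges of $P$ to a poset $\Lambda$. A saturated chain is
{\it increasing} if its labels, read from the bottom, are weakly
increasing. The function $\lambda$ is an {\it EL-labeling} if every
interval has exactly one increasing maximal chain, and the label
sequence of this chain lexicographically precedes that of every other
maximal chain of the interval. We will always use the following standard
form of the definition.

\begin{lemma}[{\cite[Proposition 2.5]{bj}, \cite[Lemma 5.3]{bw96}}]
\label{basic}
The function $\lambda$ is an EL-labeling if and only if every interval
$[x,y]$ with $x<y$ satisfies the following condition.
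\begin{itemize}
\item[(EL)] There is exactly one increasing maximal chain in $[x,y]$,
and the label of its first edge is strictly less than the label of every
other edge of $[x,y]$ that leaves $x$.
\end{itemize}
\end{lemma}

Given an EL-labeling and $x<y$, we write $c(x,y)$ for the increasing
maximal chain of $[x,y]$. We write $\alpha(x,y)$ and $\omega(x,y)$ for
its first and last labels. By (EL),
\begin{equation}\label{alphaeq}
\alpha(x,z)\le\alpha(x,y)\qquad\mbox{whenever } x<y\le z .
\end{equation}

Let $P$ be graded of length $n$, let $R$ be a bounded poset, and let
$g:R\to\{0,\dots,n\}$ be strictly order preserving, with $g(\hz)=0$ and
$g(\ho)=n$. The {\it weighted Segre product} \cite{bwe} is the subposet
\[
P\circ_g R:=\{(p,q)\in P\times R: r(p)=g(q)\}
\]
of $P\times R$. It is bounded, and $(p',q')$ covers $(p,q)$ if and only
if $p<p'$ and $q'$ covers $q$. If $R$ is the chain $S\cup\{0,n\}$ and $g$
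is the inclusion, then $P\circ_gR\cong P_S$. So Theorem~\ref{main1}
follows from the next result.

\begin{thm}\label{segre}
If $P$ and $R$ have EL-labelings, then so does $P\circ_gR$.
\end{thm}

We will compare pairs of labels componentwise, as is done for Rees
products in \cite[Theorem 2.3]{lsw}. Here each edge receives two such
pairs, and the edges themselves will serve as labels. The orders that we
put on the edges leaving each element are similar to the
root-independent atom orderings considered in \cite{li2}.

\begin{proof}
Let $\lambda_P$ and $\lambda_R$ be EL-labelings with values in
$\Lambda_P$ and $\Lambda_R$. To an edge $e=((p,q),(p',q'))$ of
$P\circ_gR$ we attach the elements
\[
e^-:=(\alpha(p,p'),\lambda_R(q,q')),\qquad
e^+:=(\omega(p,p'),\lambda_R(q,q'))
\]
of the product poset $\Lambda_P\times\Lambda_R$. Write $e\to f$ if $f$
leaves the top element of $e$ and $e^+\le f^-$. If
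$e'=((p,q),(p'',q''))$ leaves the same element as $e$, write $e\lhd e'$
if $e^-\le (e')^-$ and either
\begin{itemize}
\item $\lambda_R(q,q')<\lambda_R(q,q'')$, or
\item $q'=q''$, and the label sequence of $c(p,p')$ strictly precedes
that of $c(p,p'')$ in lexicographic order.
\end{itemize}
Then $\lhd$ is a strict partial order.

Let $\Lambda$ be the set of edges of $P\circ_gR$, and let $<$ be the
transitive closure of the union of $\to$ and $\lhd$. A step $\to$ raises
the bottom element of an edge, while a step $\lhd$ fixes it. Hence $<$ is
a strict partial order on $\Lambda$. We label each edge by itself.

We claim that if $f$ leaves the top element of $e$, then
\begin{equation}\label{noextra}
e<f\quad\mbox{if and only if}\quad e\to f .
\end{equation}
Let $e=(a,b)$, and consider a sequence of steps from $e$ to $f$. It
begins with some steps $\lhd$, possibly none, leading to an edge
$e'=(a,b')$. Then comes a step $e'\to f'$. The bottom elements weakly
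increase along the sequence, so $b'\le b$. Both $b'$ and $b$ cover $a$,
so $b'=b$ and $e'=e$. Now $f'$ and $f$ both leave $b$, so all remaining
steps are steps $\lhd$. Therefore $e^+\le (f')^-\le f^-$, which proves
(\ref{noextra}).

It remains to check (EL) for an interval $[(p,q),(u,v)]$. By
(\ref{noextra}), a maximal chain $(p_0,q_0)<\dots<(p_m,q_m)$ of this
interval is increasing if and only if both the chain $q_0<\dots<q_m$ and
the concatenation of the chains $c(p_{i-1},p_i)$ are increasing. This
happens if and only if the $q_i$ form the increasing chain of $[q,v]$ and
each $p_i$ is the element of $c(p,u)$ of rank $g(q_i)$. So there is
exactly one increasing chain.

Let $e$ be its first edge, and let $e'=((p,q),(p',q'))$ be another edge
of the interval. By (\ref{alphaeq}), we have
$\alpha(p,p_1)=\alpha(p,u)\le\alpha(p,p')$. If $q'\ne q_1$, then
$\lambda_R(q,q_1)<\lambda_R(q,q')$ by (EL), and so $e\lhd e'$. If
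$q'=q_1$, then $c(p,p_1)$ and $c(p,p')$ are different chains of the same
length. Let $z$ be the last element of their common initial segment. The
edge of $c(p,p_1)$ that leaves $z$ is the first edge of $c(z,u)$. By
(EL), its label is strictly less than that of the edge of $c(p,p')$ that
leaves $z$. Again $e\lhd e'$.
\end{proof}

\section{Rank sets that preserve integral labelings}\label{secpos}

The two propositions in this section show that (b) implies (a) in
Theorem~\ref{main2}.

\begin{prop}\label{short}
If $P$ is graded and has an EL-labeling, and $|S|\le2$, then $P_S$ has an
integral EL-labeling.
\end{prop}

\begin{proof}
If $|S|\le 1$, label the edges of one maximal chain by $0$, all other
edges leaving $\hz$ by $1$, and all remaining edges by $0$.

Let $|S|=2$. The poset $P_S$ is shellable \cite[Theorem 4.1]{bj}, so
$P_S\setminus\{\hz,\ho\}$ is connected. We can therefore list the atoms
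$a_1,a_2,\dots$ of $P_S$ so that each $a_i$ with $i>1$ has an upper cover
in common with an earlier atom. For a coatom $b$, let $f(b)$ be the least
$i$ such that $a_i<b$. List the coatoms $b_1,b_2,\dots$ so that $f$ is
weakly increasing. Order $\Z^3$ lexicographically and put
\begin{gather*}
\mu(\hz,a_i)=(i,0,0),\qquad \mu(b_j,\ho)=(f(b_j),j,0),\\
\mu(a_i,b_j)=(f(b_j),j,\epsilon),
\end{gather*}
where $\epsilon=0$ if $b_j$ is the first coatom above $a_i$, and
$\epsilon=1$ otherwise.

The chain $\hz<a_i<b_j$ is increasing exactly when $i=f(b_j)$. The chain
$a_i<b_j<\ho$ is increasing exactly when $b_j$ is the first coatom above
$a_i$. These two conditions hold together for exactly one chain, which
passes through $a_1$. In each interval the increasing chain has the
smallest first label, so (EL) holds.
\end{proof}

\begin{prop}\label{initial}
Let $P$ be graded of length $n$ with an integral EL-labeling $\lambda$,
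and let $S=\{1,\dots,k-1,s\}$ with $1\le k\le s<n$. Then $P_S$ has an
integral EL-labeling.
\end{prop}

\begin{proof}
Call an edge $(x,y)$ of $P_S$ {\it leading} if $y\in c(x,\ho)$. Exactly
one leading edge leaves each $x\neq\ho$, and every edge ending at $\ho$
is leading. Put
\[
\mu(x,y)=\begin{cases}-\infty&\mbox{if $(x,y)$ is leading,}\\
\alpha(x,y)&\mbox{otherwise.}\end{cases}
\]
We claim that for consecutive edges $(x,y)$ and $(y,z)$ of $P_S$,
\begin{equation}\label{muasc}
\mu(x,y)\le\mu(y,z)\quad\mbox{if and only if}\quad
\omega(x,y)\le\alpha(y,z).
\end{equation}
Note that $(x,y)$ is leading if and only if
$\omega(x,y)\le\alpha(y,\ho)$. So if $(x,y)$ is leading, both sides of
(\ref{muasc}) hold, by (\ref{alphaeq}). If $(y,z)$ is leading and $(x,y)$
is not, both sides fail. If neither edge is leading, then $z\ne\ho$, so
$r(y)\le k-1$. In this case $(x,y)$ is an edge of $P$, and
$\mu(x,y)=\lambda(x,y)=\omega(x,y)$. This proves (\ref{muasc}).

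It follows that the only increasing maximal chain of an interval $[x,y]$
of $P_S$ is $c(x,y)\cap P_S$. Let $e$ be its first edge, and let $e'$ be
another edge of the interval that leaves $x$. If $y=\ho$, then $e$ is
leading and $e'$ is not, so $\mu(e)<\mu(e')$. If $y\ne\ho$, then
$r(x)\le k-2$, so $e$ and $e'$ are edges of $P$ and
$\lambda(e)<\lambda(e')$. Hence $e'$ is not leading, and
$\mu(e)\le\lambda(e)<\lambda(e')=\mu(e')$.
\end{proof}

\part{Obstructions}

\section{List systems}\label{seclists}

A {\it list system} $\LL=(W,X,Y)$ consists of
\begin{itemize}
\item a finite set $X$,
\item a finite set $W$ of {\it lists}, that is, nonempty sequences of
distinct elements of $X$, such that each element of $X$ occurs in some
list, and
\item a set $Y$ of nonempty subsets of $X$, one of which is $y_*:=X$.
\end{itemize}
When we write $x\in w$ or $w\cap y$, we identify the list $w$ with its
set of entries. Let $P(\LL)$ be the graded poset of length $4$ whose
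ranks $1,2,3$ are $W,X,Y$, with $w<x$ when $x\in w$, and $x<y$ when
$x\in y$. The open interval between $w$ and $y$ is then $w\cap y$.

We first give two lemmas that constrain every integral EL-labeling
$\lambda$ of $P(\LL)$. For $x\in w\cap y$, call $(w,x,y)$ an
{\it ascent} if $\lambda(w,x)\le\lambda(x,y)$, and a {\it descent} if
$\lambda(w,x)>\lambda(x,y)$. By (EL), for each pair $w<y$ there is
exactly one ascent $(w,x,y)$, and $\lambda(w,x)<\lambda(w,x')$ for all
other $x'\in w\cap y$. In particular, $(w,x,y)$ is an ascent if
$w\cap y=\{x\}$.

\begin{lemma}\label{transfer}
Suppose that $(u,x,t)$ is a descent, that $w\cap t=u\cap y=\{x\}$, and
that $w\cap y=\{x,x'\}$ with $x'\neq x$. Then $(w,x,y)$ is an ascent,
$(w,x',y)$ is a descent, and $\lambda(w,x)<\lambda(w,x')$.
\end{lemma}

\begin{proof}
We have $\lambda(w,x)\le\lambda(x,t)<\lambda(u,x)\le\lambda(x,y)$. So
$(w,x,y)$ is an ascent, and the other assertions follow.
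\end{proof}

A {\it ring} in $\LL$ is a family $(r_i,u_i,R_i)\in X\times W\times Y$,
indexed by $i\in\Z/m\Z$ for some $m\ge3$, such that the $r_i$ are
distinct and
\[
u_i\cap R_i=\{r_i,r_{i+1}\},\qquad
u_i\cap R_{i-1}=u_{i-1}\cap R_i=\{r_i\}.
\]

\begin{lemma}\label{ring}
Given a ring, suppose that $w\cap y=\{r_i,x\}$ with $x\ne r_i$, and that
$w\cap R_j=u_j\cap y=\{r_i\}$ for both $j=i-1$ and $j=i$. Then $(w,x,y)$
is a descent.
\end{lemma}

\begin{proof}
Each of the $m$ intervals $[u_j,R_j]$ contains exactly one descent. By
Lemma~\ref{transfer}, no two of these descents pass through the same
element of $X$. So one of them passes through $r_i$, and it is
$(u_j,r_i,R_j)$ with $j\in\{i-1,i\}$. Now apply Lemma~\ref{transfer} to
this descent.
\end{proof}

We turn to the construction of integral EL-labelings of posets that have
$P(\LL)$ as a rank-selected subposet. This is where the order of the
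entries in a list is used. For $x\in w$, let $\Des(w,x)$ be the set of
$y\in Y$ that contain both $x$ and an earlier entry of $w$. A
{\it weighting} of $\LL$ assigns a positive integer $\beta(w,x)$ to each
pair with $x\in w$, in such a way that
\[
\beta(w,x)\le\beta(w',x)\quad\mbox{implies}\quad
\Des(w,x)\subseteq\Des(w',x).
\]
Given a weighting, define for $x\in y$
\[
\gamma(x,y):=\delta_y+\max\bigl(\{0\}\cup
\{\beta(w,x):x\in w,\ y\notin\Des(w,x)\}\bigr),
\]
where $\delta_{y_*}=0$ and $\delta_y=\frac12$ for $y\ne y_*$.

\begin{lemma}\label{gamma}
For $x\in w\cap y$, we have $\beta(w,x)\le\gamma(x,y)$ if and only if $x$
is the first entry of $w$ that lies in $y$. Also,
$\gamma(x,y_*)<\gamma(x,y)$ whenever $y\ne y_*$.
\end{lemma}

\begin{proof}
If $y\notin\Des(w,x)$, then $\beta(w,x)\le\gamma(x,y)$ by definition.
Conversely, suppose that $\beta(w,x)\le\gamma(x,y)$. Since $\beta(w,x)$
is a positive integer, $\beta(w,x)\le\beta(w',x)$ for some $w'$ with
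$y\notin\Des(w',x)$. Hence $y\notin\Des(w,x)$. The second assertion holds
because every nonempty set $\Des(w,x)$ contains $y_*$.
\end{proof}

Both of our families have the same upper part. Let $l\ge1$. An
edge-labeled graded poset $Q$ has an {\it $l$-cap} over $(\LL,\beta)$ if
$X$ is one of its ranks and the following conditions hold. The elements
of higher rank are symbols $y^i$, for $y\in Y$ and $1\le i\le l$,
together with $y_*^{l+1}=\ho$. The edges that end at these elements are
\[
\begin{array}{lll}
\mbox{edge}&\mbox{label}&\\ \hline
(x,y^1)&\gamma(x,y)&\mbox{for }x\in y,\\
(y^i,y^{i+1})&+\infty&\mbox{whenever both elements exist},\\
(y^i,y_*^{i+1})&-\infty&\mbox{for }y\ne y_* .
\end{array}
\]
All other edges of $Q$ have real labels. Note that $x<y^l$ if and only if
$x\in y$.

\begin{lemma}\label{cap}
Suppose that $Q$ has an $l$-cap, and that {\rm (EL)} holds for all
intervals $[s,t]$ with $r(t)\le r(y_*^1)$. Then $Q$ has an integral
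EL-labeling.
\end{lemma}

\begin{proof}
The labels are totally ordered, so it suffices to check (EL) for $[s,t]$
with $t=y^j$ and $j\ge2$.

Suppose first that $s=v^i$ with $v\in Y$. If $v=y$, the interval is a
chain with all labels $+\infty$. If $v\ne y$, then $y=y_*$, and each
maximal chain has exactly one label $-\infty$, all others being
$+\infty$. The chain is increasing exactly when the label $-\infty$ comes
first. So (EL) holds.

Now suppose that $r(s)<r(y_*^1)$. Then $s<y^1$. An increasing chain
starting at $s$ has no label $-\infty$, because its first label is real.
So the increasing maximal chains of $[s,t]$ are those of $[s,y^1]$,
extended by $y^2<\dots<y^j$, and there is exactly one. The intervals
$[s,t]$ and $[s,y^1]$ have the same atoms unless $s\in X$ and $y=y_*$. In
that case the condition on first labels is the second assertion of
Lemma~\ref{gamma}.
\end{proof}

\section{A gap between two selected ranks}\label{secinner}

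In this section indices lie in $\Z/3\Z$. The list system $\LL_1$ has the
ten elements $x_*$, $p_i$, $q_i$, $x_i$. Its lists are
\[
a_i=(p_i,p_{i+1}),\quad b_i=(q_i,q_{i+1}),\quad c_i=(q_i,x_i),\quad
d_i=(p_i,x_i,x_{i+1}),
\]
and one list $w_*$ that contains all ten elements and begins with $x_*$.
Its sets are $y_*$ and
\begin{gather*}
A_i=\{x_*,p_i,p_{i+1}\},\qquad B_i=\{x_*,q_i,q_{i+1}\},\qquad
C_i=\{x_*,q_i,x_i\},\\
D_i=\{x_*,p_i,q_i,x_i\},\qquad
E_i=\{x_*,p_{i+1},q_{i+1},x_i,x_{i+1}\}.
\end{gather*}

\begin{prop}\label{no1}
The poset $P(\LL_1)$ has no integral EL-labeling.
\end{prop}

\begin{proof}
Suppose that $\lambda$ is one. The families $(p_i,a_i,A_i)$ and
$(q_i,b_i,B_i)$ are rings. Since $d_i\cap D_i=\{p_i,x_i\}$ and
$c_i\cap C_i=\{q_i,x_i\}$, Lemma~\ref{ring} shows that $(d_i,x_i,D_i)$
and $(c_i,x_i,C_i)$ are descents.

We have $d_i\cap C_i=c_i\cap E_i=\{x_i\}$ and
$d_i\cap E_i=\{x_i,x_{i+1}\}$. So Lemma~\ref{transfer}, applied to the
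descent $(c_i,x_i,C_i)$, gives $\lambda(d_i,x_i)<\lambda(d_i,x_{i+1})$.
Finally, $d_i\cap D_{i+1}=\{x_{i+1}\}$. Altogether,
\[
\lambda(d_i,x_i)<\lambda(d_i,x_{i+1})\le\lambda(x_{i+1},D_{i+1})
<\lambda(d_{i+1},x_{i+1})
\]
for every $i\in\Z/3\Z$. This is impossible.
\end{proof}

\begin{prop}\label{lift1}
For all $m,l\ge1$ there is a graded poset $Q$ of length $m+l+3$ with an
integral EL-labeling such that $Q_{\{1,\,m+2,\,m+l+2\}}\cong P(\LL_1)$.
\end{prop}

\begin{proof}
For each $x\in X$, the sets $\Des(w,x)$ are totally ordered by inclusion.
Indeed, $x_*$ lies only in $w_*$. For $x\ne x_*$, the set $\Des(w_*,x)$
consists of all members of $Y$ that contain $x$. Each $p_i$ and each
$q_i$ is a noninitial entry of only one other list. For $x_i$ we have
\begin{align*}
\Des(d_{i-1},x_i)&=\{y_*,E_{i-1}\},\\
\Des(d_i,x_i)&=\{y_*,E_{i-1},D_i\},\\
\Des(c_i,x_i)&=\{y_*,E_{i-1},D_i,C_i\}.
\end{align*}
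Hence $\beta(w,x):=4+|\Des(w,x)|$ is a weighting. Fix an integer $K$
larger than all of its values.

We also note that each $y\in Y$ meets each list $w\ne w_*$ in a block of
consecutive entries. This needs checking only for $w=d_i$, and the only
set containing both $p_i$ and $x_{i+1}$ is $y_*$.

We now define $Q$. Its minimum is $w_*^0$. For $1\le i\le m$, rank $i$
consists of symbols $w^i$ with $w\in W$. Rank $m+1$ consists of
$w_*^{m+1}$ and symbols $\langle w,x\rangle$ with $x\in w\ne w_*$. Rank
$m+2$ is $X$, and above it $Q$ has an $l$-cap over $(\LL_1,\beta)$. The
remaining edges are given below. Here $w\ne w_*$, and $x^-$ is the entry
just before $x$ in $w$, if there is one.
\[
\begin{array}{lll}
\mbox{edge}&\mbox{label}&\\ \hline
(w_*^i,w_*^{i+1})&0&0\le i\le m\\
(w_*^i,w^{i+1})&K&0\le i<m\\
(w_*^m,\langle w,x\rangle)&K&\\
(w_*^{m+1},x)&\beta(w_*,x)&x\in X\\
(w^i,w^{i+1})&0&1\le i<m\\
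(w^m,\langle w,x\rangle)&\mbox{position of $x$ in $w$}&\\
(\langle w,x\rangle,x)&\beta(w,x)&\\
(\langle w,x\rangle,x^-)&0&
\end{array}
\]
For every $w\in W$, we have $w^1<x$ if and only if $x\in w$. So the
elements $w^1$, $x$ and $y^l$, with $\hz$ and $\ho$, form a copy of
$P(\LL_1)$.

By Lemma~\ref{cap}, it suffices to check (EL) for intervals $[s,t]$ of
length at least two with $r(t)\le m+3$. All labels in these intervals are
nonnegative. We proceed by downward induction on $r(s)$.

{\bf Case 1:} $s=w_*^{m+1}$ and $t=y^1$. By Lemma~\ref{gamma}, the only
increasing chain passes through $x_*$. Its first label is $4$, and the
other edges leaving $s$ have larger labels.

{\bf Case 2:} $s=\langle w,x\rangle$ and $t=y^1$. If $x^-$ exists and
lies in $y$, the chain through $x^-$ is increasing and has first label
$0$. The chain through $x$, if present, has a larger first label, and is
not increasing by Lemma~\ref{gamma}. Otherwise the only maximal chain
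passes through $x$. Then $x$ is the first entry of the block $w\cap y$,
so this chain is increasing.

{\bf Case 3:} $s=w^m$ with $w\ne w_*$. Positions in $w$ lie between $1$
and $3$. So $s<\langle w,x\rangle<x$ is always increasing, and
$s<\langle w,x\rangle<x^-$ never is. Let $x$ be the first entry of $w$
with $x\le t$. By Lemma~\ref{gamma}, the only increasing maximal chain of
$[s,t]$ begins with $s<\langle w,x\rangle<x$. Every other atom
$\langle w,x'\rangle$ of $[s,t]$ has $x'$ later than $x$ in $w$, and so
its edge has a larger label.

{\bf Case 4:} $s=w^i$ with $w\ne w_*$ and $i<m$. Only one edge leaves
$s$, and its label is $0$. So (EL) follows by induction.

{\bf Case 5:} $s=w_*^i$ with $i\le m$. An edge labeled $K$ is always
followed by an edge with a smaller label. So an increasing maximal chain
of $[s,t]$ must begin with the edge $(w_*^i,w_*^{i+1})$. This edge has
label $0$, and $w_*^{i+1}$ lies below every element of rank at least
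$i+2$. So (EL) follows by induction.
\end{proof}

When $m=l=1$, the ranks of $Q$ have sizes $1,13,28,10,16,1$. This is the
example with $69$ elements mentioned in Section~\ref{secintro}.

\section{A gap below the selected ranks}\label{secbottom}

In our second list system, $\LL_2$, the lists are the vertices of a tree
with root $o$. We write $w^-$ for the parent of a list $w\ne o$. Apart
from the root, an element $z_0$, and two sets $y_*$ and $y_T$, the system
consists of two disjoint copies of a configuration that we call a
{\it wing}.

A wing has elements $z,x_1,x_2,x_3$, elements $r_i$ for $i\in\Z/4\Z$, and
elements $q_j$ for $j\in\Z/3\Z$. Its lists, and their parents, are as
follows.
\[
\begin{array}{ll}
\mbox{list}&\mbox{parent}\\ \hline
b_j=(q_j,q_{j+1})&o\\
g=(q_1,x_3)&o\\
a=(x_3,x_1)&g\\
h=(x_1,x_3,z,x_2,r_1,r_2,r_3,r_4)&a\\
d=(r_1,x_1,x_2,x_3)&h\\
c_1=(r_3,x_1),\quad c_2=(r_2,x_2)&h\\
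u_i=(r_i,r_{i+1})&h
\end{array}
\]
Its sets are
\begin{align*}
R_i&=\{z,r_i,r_{i+1}\},& B_j&=\{z_0,q_j,q_{j+1}\},\\
C_1&=\{z,r_3,x_1\},& C_2&=\{z,r_2,x_2\},\\
D&=\{z,r_1,r_3,x_1\},& D'&=\{z_0,q_1,x_3\},\\
E_1&=\{z,r_2,x_1,x_2\},& E_2&=\{z,z_0,q_1,x_2,x_3\}.
\end{align*}
The list $o$ consists of $z_0$, followed by the elements
$q_1,q_2,q_3,x_3$ of both wings.

To complete the system, we introduce a new element $e_w$ for each list
$w\ne o$. We insert $e_w$ at the very beginning of $w$, and we append it
to $w^-$. (Elements appended to the same list come in any order.) Let
$y_T$ be the set of all the $e_w$, and let $y_*$ be the set of all
elements.

\begin{prop}\label{no2}
The poset $P(\LL_2)$ has no integral EL-labeling.
\end{prop}

\begin{proof}
Suppose that $\lambda$ is one. Let $w_0$ be the atom on the increasing
chain of $[\hz,y_T]$. Given a list $w\ne w_0$, let $w<e<y_T$ be the
increasing chain of $[w,y_T]$. Then $\hz<w<e$ is not increasing. The only
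other atom below $e$ is a neighbor $w'$ of $w$ in the tree, and (EL)
gives $\lambda(\hz,w')<\lambda(\hz,w)$. Repeating this step leads from
$w$ to $w_0$ without visiting a vertex twice. Hence $\lambda(\hz,\cdot)$
strictly increases along every path in the tree that starts at $w_0$.

From now on we work in a wing that does not contain $w_0$. In it,
\[
\lambda(\hz,o)<\lambda(\hz,g)<\lambda(\hz,a)<\lambda(\hz,h)
<\min\{\lambda(\hz,d),\lambda(\hz,c_1)\}.
\]
The atoms below $x_1$ are $a,h,d,c_1$, so $\hz<a<x_1$ is increasing. Both
$o$ and $g$ lie below $x_3$, so $\hz<g<x_3$ is not increasing. Thus
\begin{equation}\label{half1}
\lambda(g,x_3)<\lambda(\hz,g)<\lambda(\hz,a)\le\lambda(a,x_1).
\end{equation}

The families $(r_i,u_i,R_i)$ and $(q_j,b_j,B_j)$ are rings. By
Lemma~\ref{ring}, applied at $r_1$, $r_3$, $r_2$ and $q_1$ respectively,
the triples
\[
(d,x_1,D),\qquad(c_1,x_1,C_1),\qquad(c_2,x_2,C_2),\qquad(g,x_3,D')
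\]
are descents. For $i=1,2$ we have $d\cap C_i=c_i\cap E_i=\{x_i\}$ and
$d\cap E_i=\{x_i,x_{i+1}\}$. So Lemma~\ref{transfer} gives
$\lambda(d,x_1)<\lambda(d,x_2)<\lambda(d,x_3)$. Since $a\cap D=\{x_1\}$
and $d\cap D'=\{x_3\}$, we obtain
\[
\lambda(a,x_1)\le\lambda(x_1,D)<\lambda(d,x_1)<\lambda(d,x_3)
\le\lambda(x_3,D')<\lambda(g,x_3).
\]
This contradicts (\ref{half1}).
\end{proof}

\begin{lemma}\label{props2}
The system $\LL_2$ has the following properties.
\begin{enumerate}
\item For each $t\in X\cup Y$, the lists below $t$ in $P(\LL_2)$ form a
subtree. If both $w$ and $w^-$ lie below $t$, then some common entry $x$
of $w$ and $w^-$ satisfies $x\le t$.
\item In each list $w\ne o$, the entries that lie in $w^-$ precede the
other entries.
\item There is a weighting that strictly increases along each list.
\end{enumerate}
\end{lemma}

\begin{proof}
Property (2), and property (1) for $t\in X$, can be read from the table
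of lists. Now let $t\in Y$. Property (1) is clear for $y_T$ and $y_*$.
Every other set except $E_2$ is contained in a single list, namely $o$ or
one of the lists $h$. The set $E_2$ is contained in $h\cup o$ and has the
element $x_3$ in both. So in each case the subtrees belonging to the
elements of $t$ have a connected union. This union is a subtree, and it
contains every edge of the tree whose two ends it contains. This
proves~(1).

For (3), let $\beta(w,x)$ be the position of $x$ in $w$, plus
$100\,\tau(w,x)$. Here $\tau(w,x)=0$ if $x$ is the first entry of $w$.
For the other entries, $\tau$ is
\begin{itemize}
\item $0$ on $a$, and on the entries of $h$ up to and including $z$,
\item $1$ on $d$,
\item $2$ on $c_1$, $c_2$ and $g$,
\item $3$ on the $u_i$ and the $b_j$,
\item $4$ on $o$, and on the remaining entries of $h$.
\end{itemize}
Then $\beta$ strictly increases along each list. The elements $z$ and
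$z_0$ lie in one list each. The element $e_w$ lies only in $w$ and $w^-$,
and we have $\Des(w,e_w)=\emptyset$ and
$\beta(w,e_w)=1<\beta(w^-,e_w)$.

For each remaining element $x$, the table below groups the lists that
contain $x$, and gives their common value of $\Des(w,x)\setminus\{y_*\}$.
The word ``all'' stands for all sets other than $y_*$ that contain $x$.
\[
\begin{array}{c|llll}
x_1& a,h:\ \emptyset& d:\ \{D\}& c_1:\ \{D,C_1\}&\\
x_2& d:\ \{E_1\}& c_2:\ \{E_1,C_2\}& h:\ \mbox{all}&\\
x_3& a,h:\ \emptyset& d:\ \{E_2\}& g,o:\ \mbox{all}&\\
r_i& u_i,d,c_1,c_2:\ \emptyset& u_{i-1}:\ \{R_{i-1}\}& h:\ \mbox{all}&\\
q_j& b_j,g:\ \emptyset& b_{j-1}:\ \{B_{j-1}\}& o:\ \mbox{all}&
\end{array}
\]
In the last two rows, $d,c_1,c_2,g$ are to be included only when they
contain the element in question. In each row, both the sets and the
values of $\beta$ strictly increase from one group to the next. Hence
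$\beta$ is a weighting.
\end{proof}

\begin{prop}\label{lift2}
For all $l\ge1$ there is a graded poset $Q$ of length $l+4$ with an
integral EL-labeling such that $Q_{\{2,3,l+3\}}\cong P(\LL_2)$.
\end{prop}

\begin{proof}
Let $\beta$ be the weighting of Lemma~\ref{props2}. Rank $1$ of $Q$
consists of symbols $v_w$ with $w\in W$. Ranks $2$ and $3$ are $W$ and
$X$, and above $X$ there is an $l$-cap over $(\LL_2,\beta)$. The
remaining edges are
\[
\begin{array}{lll}
\mbox{edge}&\mbox{label}&\\ \hline
(\hz,v_w)&{\rm depth}(w)-5&\\
(v_w,w^-)&-6&\mbox{for }w\ne o,\\
(v_w,w)&\theta(w)&\\
(w,x)&\beta(w,x)&\mbox{for }x\in w.
\end{array}
\]
Here ${\rm depth}(w)\in\{0,\dots,4\}$ is the distance from $w$ to $o$. We
put $\theta(o)=0$, and for $w\ne o$ we put
$\theta(w)=\beta(w,x)+\frac12$, where $x$ is the last entry of $w$ that
lies in $w^-$. Clearly $Q_{\{2,3,l+3\}}\cong P(\LL_2)$. By
Lemma~\ref{cap}, it suffices to check (EL) for intervals $[s,t]$ of
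length at least two with $r(t)\le4$.

{\bf Case 1:} $s=w$ and $t=y^1$. By Lemma~\ref{gamma}, the only
increasing chain passes through the first entry of $w$ that lies in $y$.
It has the smallest first label, because $\beta$ increases along $w$.

{\bf Case 2:} $s=v_w$. If $w<t$, then the increasing chain of $[w,t]$
passes through the first entry $x$ of $w$ with $x\le t$. It extends to an
increasing chain from $v_w$ if and only if $\theta(w)\le\beta(w,x)$. This
always holds when $w=o$. When $w\neq o$, it holds if and only if
$x\notin w^-$, by Lemma~\ref{props2}(2). By Lemma~\ref{props2}(1) and
(2), this is equivalent to $w^-\not<t$. On the other hand, if $w^-<t$,
the increasing chain of $[w^-,t]$ always extends to an increasing chain
from $v_w$, and its first label $-6$ is less than $\theta(w)$. So (EL)
holds.

{\bf Case 3:} $s=\hz$. An increasing chain cannot use the label $-6$, so
it begins with $\hz<v_w<w$ for some $w\le t$. By Case 2, there is an
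increasing maximal chain beginning in this way exactly when $w=o$ or
$w^-\not\le t$, and it is then unique. The lists $w\le t$ form a subtree,
so exactly one of them has this property, namely the one nearest to the
root. If $v_{w'}$ is another atom of $[\hz,t]$, then $w'$ or its parent
lies in the subtree. So $w'$ is deeper than $w$, and $(\hz,v_{w'})$ has a
larger label than $(\hz,v_w)$.
\end{proof}

\section{The classification}\label{secclass}

\begin{proof}[Proof of Theorem~\ref{main2}]
Propositions~\ref{short} and~\ref{initial} show that (b) implies (a).
Suppose that (b) fails, and put $s_0=0$. Then $k\ge3$, and
$s_j-s_{j-1}\ge2$ for some $j\in[k-1]$. Take the largest such $j$.

If $j\ge2$, let $Q$ be the poset of Proposition~\ref{lift1} with
$m=s_j-s_{j-1}-1$ and $l=s_{j+1}-s_j$. Form $P$ by adjoining a chain of
$s_{j-1}-1$ elements below $Q$ and a chain of $n-s_{j+1}-1$ elements
above $Q$. The three ranks of $Q$ that form the proper part of
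$P(\LL_1)$ become the ranks $s_{j-1},s_j,s_{j+1}$ of $P$.

If $j=1$, then $s_1\ge2$ and $s_2=s_1+1$. Let $Q$ be the poset of
Proposition~\ref{lift2} with $l=s_3-s_2$. Form $P$ by adjoining a chain
of $s_1-2$ elements below $Q$ and a chain of $n-s_3-1$ elements above
$Q$. The three ranks of $Q$ that form the proper part of $P(\LL_2)$
become the ranks $s_1,s_2,s_3$ of $P$.

In both cases $P$ is graded of length $n$. An integral EL-labeling of $Q$
extends to one of $P$: give the new edges below $Q$ a common label
smaller than all labels of $Q$, and give those above $Q$ a common label
larger than all labels of $Q$. However, $P_S$ has an interval isomorphic
to $P(\LL_1)$ or $P(\LL_2)$. An integral EL-labeling of $P_S$ would
restrict to one of this interval, contrary to Proposition~\ref{no1} or
Proposition~\ref{no2}. So (a) fails.
\end{proof}

\noindent{\bf Problem:} The posets of Propositions~\ref{lift1}
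and~\ref{lift2} are not lattices. Does every rank-selected subposet of a
graded lattice with an integral EL-labeling have an integral EL-labeling?

\end{document}
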